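\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\vp}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Diamond graphs in arbitrary Banach spaces]{Countably branching diamond graphs in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among reflexive spaces with an unconditional asymptotic structure, the countably branching diamonds $(D_k^\omega)_{k\in\bn}$ are known to characterize asymptotic uniform convexifiability. We determine what they characterize without these hypotheses. They embed equi-bi-Lipschitzly into a Banach space exactly when its unit ball contains uniformly separated sprawling trees of every finite height, and the same holds for the countably branching Laakso and parasol graphs. The renorming form of the characterization fails if either hypothesis is dropped, even for asymptotic midpoint uniform convexity. We construct a reflexive space and an asymptotic-$\ell_2$ space with no equivalent asymptotically midpoint uniformly convex norm, in which $D_k^\omega$ has distortion $\gtrsim\sqrt{\log k}$. Under the original hypotheses we lower the distortion bound from $6$ to the optimal value $3$. For general reflexive spaces we show that no universal bound exists.
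\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The asymptotic Ribe program asks for metric descriptions of asymptotic properties of Banach spaces. This article identifies the property described by the countably branching diamond graphs $D_k^\omega$.

All Banach spaces are real. For a metric space $(M,d)$, let $c_X(M)$ be the infimum of the numbers $C$ for which some $f\colon M\to X$ satisfies
\[
d(a,b)/C\le\|f(a)-f(b)\|\le d(a,b)\qquad(a,b\in M).
\]
For the binary diamonds $D_k^2$ the situation is well understood. By Johnson and Schechtman \cite{JS}, $\sup_kc_X(D_k^2)=\infty$ if and only if $X$ has an equivalent uniformly convex norm. By Pisier \cite{Pis}, the supremum is at most $2$ otherwise.

We recall the asymptotic notions. A norm is \emph{asymptotically uniformly convex} (AUC) if for each $t>0$ there is $\delta>0$ such that every $x\in S_X$ satisfies $\|x+ty\|\ge1+\delta$ for all unit vectors $y$ in some closed finite-codimensional subspace. An \emph{$\vp$-spider} with root $x$ is a family $(x\pm u_j)_{j\in\bn}$ with $\|u_i-u_j\|\ge\vp$ for $i\ne j$. A norm is \emph{asymptotically midpoint uniformly convex} (AMUC) if for each $\vp>0$ there is $\delta>0$ such that the root of every $\vp$-spider in $B_X$ has norm at most $1-\delta$. This is equivalent to the original definition; see \cite[Theorem 2.1]{DKRRZ} and \cite[Proposition 6.16]{BLP}. Every AUC norm is AMUC.

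In the asymptotic game of length $n$ \cite{MMT}, one player names a closed finite-codimensional subspace, the other picks a unit vector in it, and this is done $n$ times. The space has an \emph{unconditional asymptotic structure} if, for some $C$ and all $n$, the subspace player can force the vectors to be $C$-unconditional. It is \emph{asymptotic-$\ell_2$} if this player can even force them to be $C$-equivalent to the basis of $\ell_2^n$. We write $\ell_\infty^n\in\{X\}_n$ if, for each $\vp>0$, the vector player can force $(1+\vp)$-equivalence to the basis of $\ell_\infty^n$.

Our starting point is due to Baudier, Causey, Dilworth, Kutzarova, Randrianarivony, Schlumprecht and Zhang.

\begin{theorem}[\cite{BCD}]\label{T:source}
If $X$ has an equivalent AMUC norm, then $\sup_kc_X(D_k^\omega)=\infty$. If $X$ is reflexive, has an unconditional asymptotic structure and has no equivalent AUC norm, then $\sup_kc_X(D_k^\omega)\le6$.
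\end{theorem}

Swift \cite{Swi} treated other bundle graphs under the same hypotheses, and Perreau \cite{Per} obtained a weak$^*$ version for dual spaces. Baudier \cite{Bau} found an AMUC space with no equivalent AUC norm. A reflexive example was then given by OpenAI \cite{OAI}, so unconditionality cannot simply be deleted from Theorem \ref{T:source}. In these examples the diamonds are excluded because the norm is AMUC. In another direction, Basset, Lancien and Proch\'azka \cite{BLP} used \emph{sprawling trees} to characterize the existence of sub-Lipschitz embeddings of diamonds. These maps, which go back to Ostrovskii \cite{Ost}, satisfy the lower estimate only on certain pairs of vertices. To our knowledge the following questions remained open.

\begin{problem}\label{P}\leavevmode
\begin{enumerate}
\item Which Banach spaces $X$ satisfy $\sup_kc_X(D_k^\omega)=\infty$?
\item Are they the spaces with an equivalent AMUC norm, at least among reflexive spaces?
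\item Can reflexivity be removed from Theorem \ref{T:source}?
\item What is the best constant in Theorem \ref{T:source}? In general, is $\sup_kc_X(D_k^\omega)$ universally bounded whenever it is finite?
\end{enumerate}
\end{problem}

\subsection{Content of the article}
We answer all four questions. Section \ref{S:2} describes sprawling trees and the class $\cG^\omega$ of sequences generated by a countably infinite bundle. This class contains the countably branching diamond, Laakso and parasol graphs. In Section \ref{S:3} we prove a characterization with no hypothesis on the space.

\begin{mainthm}\label{A}
For every Banach space $X$ and every $(G_k)_{k\in\bn}\in\cG^\omega$, the following are equivalent.
\begin{enumerate}[i)]
\item $\sup_kc_X(D_k^\omega)<\infty$.
\item $\sup_kc_X(G_k)<\infty$.
\item For some $\vp>0$, the ball $B_X$ contains $\vp$-sprawling trees of every finite height.
\end{enumerate}
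\end{mainthm}

Section \ref{S:4} gives negative answers to the second and third questions. The notation $\gtrsim$ hides a positive universal constant.

\begin{mainthm}\label{B}
There are two Banach spaces with separable duals, one reflexive and the other asymptotic-$\ell_2$, such that each of them, call it $X$, has no equivalent AMUC norm and satisfies
\[
c_X(D_k^\omega)\gtrsim\sqrt{\log k}\qquad(k\in\bn).
\]
\end{mainthm}

The last question is settled in Sections \ref{S:three} and \ref{S:quot}.

\begin{mainthm}\label{C}\leavevmode
\begin{enumerate}[i)]
\item If $\ell_\infty^n\in\{X\}_n$ for all $n$, then $\sup_kc_X(D_k^\omega)\le3$.
\item The constant $3$ is optimal, even among reflexive spaces with a $1$-unconditional basis.
\item For every $C$ there is a separable reflexive space $Y$ with $C<\sup_kc_Y(D_k^\omega)<\infty$.
\end{enumerate}
\end{mainthm}

Section \ref{S:5} records the consequences for metric characterizations.

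\section{Bundle graphs and sprawling trees}\label{S:2}

\subsection{Bundle graphs}
A \emph{bundle of height $H$} is a countable connected graph $G$ with a bottom and a top vertex, such that every simple path from bottom to top has length $H$ and every edge lies on such a path. These paths are called \emph{vertical}. Let $G_0$ be a single edge. We obtain $G_{k+1}$ by replacing each edge of $G_k$ with a copy of $G$, whose bottom is attached to the lower end. The class $\cG^\omega$ consists of the sequences $(G_k)$ with $G$ infinite. For $G=K_{2,\omega}$, of height $2$, we get $G_k=D_k^\omega$.

Each $G_k$ is a bundle of height $H^k$. It is also obtained by replacing the edges of $G_m$ with copies of $G_{k-m}$, and the inclusion of the vertices of $G_m$ in $G_k$ multiplies distances by $H^{k-m}$. When convenient we regard edges as unit intervals. The resulting metric graph has diameter $H^k$. We write $h$ for the distance to the bottom; it is an isometry on each edge.

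The next lemma says that $h$ is Lipschitz light in the sense of Cheeger and Kleiner \cite{CK}, who used this condition to construct embeddings into $L_1$.

\begin{lemma}\label{L:light}
For every bounded open interval $I$, each component of $h^{-1}(I)$ in the metric graph $G_k$ has diameter at most $2H|I|$.
\end{lemma}

\begin{proof}
If $|I|\le1$, a component contains at most one vertex and has diameter at most $2|I|$. The case $|I|>H^k$ is trivial. Otherwise $H^{m-1}<|I|\le H^m$ with $1\le m\le k$. A path in $h^{-1}(I)$ cannot join the two ends of a copy of $G_m$. Hence a component lies in one such copy, or in a union of copies sharing a vertex of $G_{k-m}$. Its diameter is at most $2H^m$.
\end{proof}

\subsection{Trees}

\begin{defn}
Let $H\ge2$. Consider a family $(x_\alpha)$ in $X$, indexed by the words of length at most $n$ over $\bn\times\{1,\dots,H\}$, and put
\[
u_{\alpha,j,l}=\sum_{i=1}^l(x_{\alpha(j,i)}-x_\alpha)\qquad(|\alpha|<n,\ j\in\bn,\ 0\le l\le H).
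\]
The family is an \emph{$(H,\vp)$-tree of height $n$} if all $u_{\alpha,j,H}$ vanish and there is $0<l_0<H$ such that $(u_{\alpha,j,l_0})_{j\in\bn}$ is $\vp$-separated for every $\alpha$ with $|\alpha|<n$. A $(2,\vp)$-tree is called an \emph{$\vp$-sprawling tree}, as in \cite{BLP}.
\end{defn}

Thus, in a sprawling tree, the children of each non-terminal node form a spider rooted at that node. For diamonds the following observation is contained in \cite{BLP}.

\begin{lemma}\label{L:tree}
If $G$ is an infinite bundle of height $H$ and $c_X(G_n)<C$, then $B_X$ contains an $(H,2/C)$-tree of height $n$.
\end{lemma}

\begin{proof}
Some level $l_0$ of $G$ is infinite. Choose vertical paths $\gamma_j$ through distinct vertices of this level. Let $e_\emptyset$ be the edge of $G_0$, and let $e_{\alpha(j,i)}$ be the $i$-th edge of $\gamma_j$ in the copy of $G$ that replaces $e_\alpha$. Take $f$ as in the definition of $c_X(G_n)$. If $e_\alpha$ goes up from $a$ to $b$, put $x_\alpha=H^{|\alpha|-n}(f(b)-f(a))\in B_X$. Telescoping gives $u_{\alpha,j,H}=0$. Distinct vertices at the same level of $G_{|\alpha|+1}$ are at distance at least $2$ in that graph, which gives the separation.
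\end{proof}

\section{Embeddability of the diamond graphs}\label{S:3}

\subsection{Embeddability into spaces containing sprawling trees}
Theorem \ref{A} follows from Lemma \ref{L:tree} and the next result, in which $H$ and $H'$ are unrelated.

\begin{theorem}\label{T:embed}
Let $0<\vp\le1$, and assume that $B_X$ contains $(H,\vp)$-trees of every finite height. If $G$ is a bundle of height $H'$, then $c_X(G_k)\le196\,H'H^3\vp^{-2}$ for all $k$.
\end{theorem}

Integrating a tree along an $H$-adic grid gives a Lipschitz map, but it gives lower estimates only near certain grid points. We therefore add the maps obtained from several shifted grids, as in the one-third trick of harmonic analysis. The infinite branching is used to prevent cancellation between them.

\begin{proof}
\emph{The cells.} Rescale the metric graph $G_k$ and the function $h$ so that the diameter is $1$, and put $L=2H'$. Choose $n$ with $LH^{1-n}<(H')^{-k}$, and an $(H,\vp)$-tree $(x_\alpha)$ of height $n$ in $B_X$. Fix an integer $N\equiv1\pmod H$ and a number $\eta>0$ with
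\[
6H/\vp\le N\le7H/\vp,\qquad 2Nn\eta\le\vp H^{-n}/42.
\]
A \emph{cell} is a quadruple $p=(\nu,m,I,U)$, where $0\le\nu<N$ and $0\le m<n$ are integers,
\[
I=\nu/N+H^{-m}(z,z+1)\quad\text{for some }z\in\bz,
\]
and $U=U_p$ is a component of $h^{-1}(I)$. There are countably many cells. If $m\ge1$, the parent of $p$ is the cell $p'=(\nu,m-1,I',U')$ with $I\subset I'$ and $U\subset U'$. We let $i(p)\in\{1,\dots,H\}$ be the position of $I$ in $I'$. Write $q\succeq p$ if $q$ is $p$ or a descendant of $p$.

A choice of integers $j(p)$ assigns words to cells: $\alpha(p)=\emptyset$ if $m=0$, and $\alpha(p)=\alpha(p')(j(p'),i(p))$ otherwise. Put $u_{p,l}=u_{\alpha(p),j(p),l}$.

\medskip
\emph{Choice of the indices.} We claim that the $j(p)$, and functionals $x_p^*\in B_{X^*}$, can be chosen so that
\begin{equation}\label{E:select}
x_p^*(u_{p,l_0})\ge\vp/3,\qquad |x_p^*(u_{q,l})|\le\eta\quad\text{for all $l$ and all }q\not\succeq p.
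\end{equation}
Treat the cells one at a time, parents before children, and fix a free ultrafilter $\cU$ on $\bn$. The vector $u_{q,l}$ is a bounded function of the indices of $q$ and its ancestors. At a given stage, define its \emph{forecast} in $X^{**}$ by taking iterated weak$^*$ limits along $\cU$ in the indices not yet chosen, with the deepest index innermost. A forecast depends only on $l$, on the word of positions $i(\cdot)$ leading to $q$, and on those indices of $q$ and its ancestors that are already chosen. So at each stage there are only finitely many forecasts.

Let $p$ be the $r$-th cell, and let $W$ be the span of the forecasts just before $p$ is treated. The sequence $(u_{\alpha(p),j,l_0})_j$ is bounded and $\vp$-separated, and $\dim W<\infty$. Therefore
\[
\dist(u_{\alpha(p),j,l_0},W)>\vp/3
\]
for all but finitely many $j$. Setting $j(p)=j$ changes only the forecasts with $q\succeq p$. As functions of $j$, the new forecasts form finitely many sequences, and each converges weak$^*$ along $\cU$ to the old forecast. We may thus choose $j(p)$ so that the displayed inequality holds and no forecast changes by more than $2^{-r}\eta$ on any functional chosen earlier.

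Since $X^{**}/W=(W_\perp)^*$, there is $x_p^*\in B_{X^*}$ which annihilates $W$ and satisfies $x_p^*(u_{p,l_0})\ge\vp/3$. If $q\not\succeq p$, the forecast of $u_{q,l}$ now vanishes on $x_p^*$. Later stages change this value by at most $\eta$ in total, and the forecast is eventually equal to $u_{q,l}$. This proves \eqref{E:select}.

\medskip
\emph{The embedding.} For $p=(\nu,m,I,U)$, divide $I$ into $H$ equal parts. Let $\psi_p\colon\br\to X$ vanish outside $I$, be affine on each part, and equal $H^{-m-1}u_{p,l}$ at the $l$-th division point. It is continuous, and its slope on the $i$-th part is $x_{\alpha(p)(j(p),i)}-x_{\alpha(p)}$. Define
\[
f(a)=\sum_{p\colon a\in U_p}\psi_p(h(a)).
\]
The sum has at most $Nn$ terms.

\medskip
\emph{Upper estimate.} An edge meets each $h^{-1}(I)$ in a connected set, so $f$ is continuous and piecewise affine on it. Away from finitely many points of the edge, the slopes with a given $\nu$ telescope to some $x_\beta-x_\emptyset$. Hence $f$ is $2N$-Lipschitz.

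\medskip
\emph{Lower estimate.} Let $a\ne b$ be vertices. Choose $1\le m<n$ with
\[
LH^{-m}<d(a,b)\le LH^{1-m}.
\]
As $N$ and $H$ are coprime, the $l_0$-th division points of the intervals of generation $m$, over all $\nu$, form a translate of $H^{-m}N^{-1}\bz$. One of them, say $c$, lies within $H^{-m}/(2N)$ of $h(a)$. The corresponding interval contains $h(a)$; let $p$ be the cell over it with $a\in U_p$. By Lemma \ref{L:light}, $b\notin U_p$.

The cells $q\succeq p$ with $a\in U_q$ form a chain of consecutive generations. Let $\Psi\colon\br\to X$ be the sum of their functions $\psi_q$. Its slopes telescope to differences of two nodes of the tree, so $\Psi$ is $2$-Lipschitz. Also $\Psi(c)=H^{-m-1}u_{p,l_0}$. All the remaining terms of $f(a)-f(b)$ come from cells $q\not\succeq p$. By \eqref{E:select},
\[
x_p^*(f(a)-f(b))\ge\frac{\vp}{3}H^{-m-1}-\frac{H^{-m}}N-2Nn\eta
\ge\frac{\vp}{7}H^{-m-1}\ge\frac{\vp\,d(a,b)}{7LH^2}.
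\]
The distortion is at most $14NLH^2/\vp\le196H'H^3\vp^{-2}$.
\end{proof}

\subsection{The optimal distortion}\label{S:three}
The map used below is that of \cite{BCD}, where distortion $3$ is obtained under an additional bimonotonicity assumption. We remove this assumption by testing only the earlier of two branches.

\begin{proof}[Proof of Theorem \ref{C} i)]
A \emph{subdiamond} of $D_k^\omega$ is a copy of $D_{k-m}^\omega$ replacing an edge of $D_m^\omega$, where $0\le m<k$. Its \emph{branches} are the components left in the metric graph after its two poles are removed. Under reverse inclusion, and with a root $o$ added, the branches of all subdiamonds form a countable tree whose maximal chains have $k+1$ elements. Enumerate it, parents first, and fix $\lambda>1$.

We choose a vector $x_U$ and a functional $x_U^*$ at each node in turn. Continue the game already played along the ancestors of $U$ by naming the intersection of the kernels of all earlier functionals. Let $x_U$ be the reply of a winning strategy which ensures
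\[
\lambda^{-1}\max|a_U|\le\Big\|\sum a_Ux_U\Big\|\le\lambda\max|a_U|
\]
along chains. By Hahn--Banach, choose $x_U^*$ of norm at most $\lambda$ which equals $1$ at $x_U$ and vanishes on the vectors of the proper ancestors of $U$. By construction it also vanishes on all later vectors.

Let $\Lambda_U(a)$ be the distance from $a$ to the poles of the branch $U$ if $a\in U$, and $0$ otherwise. Put
\[
f(a)=h(a)x_o+\sum_U\Lambda_U(a)x_U.
\]
Along an edge only the coefficients on one chain change, each by at most $1$. So $f$ is $\lambda$-Lipschitz. Applying $x_o^*$ gives $|h(a)-h(b)|\le\lambda\|f(a)-f(b)\|$, which suffices for pairs on a vertical path.

Any other pair lies in two different branches of one subdiamond, say $a\in U$ and $b\in U'$, with $U$ enumerated before $U'$. Then $x_U^*(f(a)-f(b))=\Lambda_U(a)$. Travelling through the pole nearest to $a$, we get
\[
d(a,b)\le2\Lambda_U(a)+|h(a)-h(b)|\le3\lambda\|f(a)-f(b)\|.
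\]
Thus $c_X(D_k^\omega)\le3\lambda^2$ for every $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} ii)]
For an integer $p\ge2$ let $Y=(\sum_{n\ge p}\ell_n)_{\ell_p}$. This space is reflexive and has a $1$-unconditional basis. Disjointly supported vectors satisfy an upper $\ell_p$-estimate with constant $1$. Since $Y$ contains $\ell_n$ for all large $n$, we have $\ell_\infty^m\in\{Y\}_m$ for all $m$.

Let $k\ge2$ and let $f\colon D_k^\omega\to Y$ be as in the definition of $c_Y$, with constant $C$. Put $m=\lfloor2^k/3\rfloor$. On a vertical path through the $j$-th branch of the whole diamond, take $a_j$ and $b_j$ of heights $m$ and $2^k-m$. Then $d(a_i,b_j)=2^k$ for $i\ne j$.

Along a subsequence, $f(a_j)=y+y_j$ and $f(b_j)=z+z_j$ with $(y_j)$ and $(z_j)$ weakly null, and $\|y-z\|\le2^k-2m$. The $f(a_j)$ lie within $m$ of a fixed vector, so $1$-unconditionality gives $\limsup\|y_j\|\le m$. Likewise $\limsup\|z_j\|\le m$. A gliding hump argument now yields
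\[
(2^k/C)^p\le\limsup_i\limsup_j\|y-z+y_i-z_j\|^p\le(2^k-2m)^p+2m^p.
\]
Hence $\sup_kc_Y(D_k^\omega)\ge3^{1-1/p}$, and $p$ is arbitrary.
\end{proof}

\section{Non-embeddability without midpoint convexity}\label{S:4}

Our spaces use a square variation over disjoint segments, as in James's tree space \cite{Jam} and its countably branching, finite height version in \cite{OAI}. The new feature is an infinite-dimensional fibre at each vertex. The fibres carry spiders whose points are nearly long averages of path vectors. Convexity passes through these averages, and this rules out an AMUC norm. A sprawling tree, however, cannot be continued through them.

\subsection{The spaces}
Let $J$ be James's space, presented as the completion of $c_{00}$ under
\[
\|\xi\|^2=\sup\sum_i\Big|\sum_{n\in I_i}\xi(n)\Big|^2,
\]
where the $I_i$ are disjoint intervals. Its dual is separable, and summation over a nonempty interval $I$ is a functional $1_I$ of norm one. Let $E$ be $\ell_2$ or $J$, with unit vector basis $(b_n)$. In both cases
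\begin{equation}\label{E:lower}
\sum_i\|\xi|_{I_i}\|^2\le\|\xi\|^2\qquad\text{for disjoint intervals }I_i.
\end{equation}
Put $A_j=\bn\cap[2^{j-1},2^j)$. If $E=\ell_2$, let $w_n=b_j$ for $n\in A_j$. If $E=J$, let $w_n=b_n$. In both cases the averages $\bar w_j=|A_j|^{-1}\sum_{n\in A_j}w_n$ are $1$-separated.

Let $T_k$ be the tree of words of length at most $k$ over $\bn\times\{-1,1\}$, and let $T$ be the disjoint union of the $T_k$, $k\ge1$. Denote by $\|\cdot\|_2$ the norm of $\ell_2(T;\br\oplus_2E)$ and that of its dual. We write $e_t$ for the scalar unit vector at $t$, and $t\otimes\xi$ for the vector $\xi\in E$ placed at $t$. Put $z_t=e_t$ if $t$ is a root, and
\[
z_t=e_t+\sigma\,(s\otimes w_n)\quad\text{if }t=s(n,\sigma),\qquad\qquad p_t=\sum_{r\preceq t}z_r.
\]
A functional is a pair $f=(g,\phi)$, with $g(t)\in\br$ and $\phi_t\in E^*$. Its \emph{potential} is $F(t)=f(p_t)$. The potentials of $f',f'',\dots$ are written $F',F'',\dots$.

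A \emph{segment} is a pair $s\prec t$, and its \emph{increment} is $F(t)-F(s)$. Segments are \emph{disjoint} if the sets $[s,t)=\{r\colon s\preceq r\prec t\}$ are disjoint. Define
\[
\var(f)^2=\sup\sum_i|F(t_i)-F(s_i)|^2,\qquad \|f\|^2=\|f\|_2^2+\var(f)^2,
\]
where the supremum is over finite disjoint families. We write $\var_A(f)$ when the sets $[s_i,t_i)$ are required to lie in $A$. If the vertices $t_i$ have distinct parents, then
\begin{equation}\label{E:edge}
\sum_i|f(z_{t_i})|^2\le2\|f\|_2^2.
\end{equation}
So $\var(f)^2\le2k\|f\|_2^2$ for $f$ supported on $T_k$. On these functionals $\|\cdot\|$ is an equivalent weak$^*$ lower semicontinuous norm. It is therefore dual to an equivalent norm on $\ell_2(T_k;\br\oplus_2E)$. Call the resulting space $X_k$, and set
\[
X=X_E=\Big(\sum_{k\ge1}X_k\Big)_{\ell_2}.
\]

The dual $X^*$ consists of the $f$ with $\|f\|<\infty$, and it is separable. The space $X_{\ell_2}$ is reflexive. Elements supported on finitely many vertices are dense in both $X$ and $X^*$. Moreover,
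\begin{equation}\label{E:basic}
\|x\|\le\|x\|_2,\qquad1\le\|p_t\|\le2,\qquad\|s\otimes\xi\|\ge\|\xi\|/\sqrt2.
\end{equation}
For the lower bound on $p_t$, test against the scalar coordinate at its root. For the last bound, test against a functional on the fibre at $s$, noting that at most one segment of a disjoint family contains $s$.

\begin{proposition}\label{P:noAMUC}
The space $X_E$ has no equivalent AMUC norm.
\end{proposition}

\begin{proof}
Suppose that $|\cdot|$ is AMUC and $\|\cdot\|\le|\cdot|\le M\|\cdot\|$. Fix $k$, and let $\mu_m\in[1,2M]$ be the supremum of $|p_s|$ over the words $s\in T_k$ of length $m$. For such a word, with $m<k$, and for $\sigma=\pm1$,
\[
p_s+\sigma\,(s\otimes\bar w_j)=\frac1{|A_j|}\sum_{n\in A_j}p_{s(n,\sigma)}-\frac1{|A_j|}\sum_{n\in A_j}e_{s(n,\sigma)}.
\]
The last average tends to $0$ by \eqref{E:basic}. Thus, for each $0<\gamma<1$, the vector $p_s$ is the root of a $2^{-1/2}$-spider in the $|\cdot|$-ball of radius $\mu_{m+1}+\gamma\le3M$. If $\delta$ corresponds to $\vp=1/(5M)$, we obtain $\mu_m\le(1-\delta)\mu_{m+1}$. Hence $1\le2M(1-\delta)^k$ for all $k$, which is absurd.
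\end{proof}

\subsection{Localization of approximate midpoints}
Let $S\subset T$ be finite and \emph{initial}, that is, closed under taking ancestors. Let $R$ be the set of minimal vertices of $T\setminus S$. The cones $T(r)=\{t\colon t\succeq r\}$, $r\in R$, partition $T\setminus S$. A segment $s\prec t$ \emph{crosses at $r$} if $s\in S$ and $t\in T(r)$. In a disjoint family at most one segment crosses at each $r$.

Let $P_S$ keep both coordinates at the vertices of $S$ and erase the others, and let $Q_S=\mathrm{Id}-P_S$. On a segment crossing at $r$, the increments of $P_S^*f$ and $Q_S^*f$ are
\[
F(r)-F(s)-g(r)\qquad\text{and}\qquad F(t)-F(r)+g(r).
\]
On any other segment each increment is $0$ or that of $f$. Both variations are therefore at most $\var(f)+\|f\|_2$, and so $\|P_S\|,\|Q_S\|\le2$. By density, $P_Sx\to x$ and $P_S^*f\to f$ in norm as $S$ increases to $T$.

The next lemma adapts the paired extension argument of \cite{OAI}, where signs are chosen by a threshold rule of the same kind. We allow fibres and a general majorant; the latter is needed in Section \ref{S:quot}.

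\begin{lemma}\label{L:signs}
Let $f\in B_{X^*}$ be supported on $S$. Let $f'$ and $\hat f=(\hat g,0)$ be supported off $S$, with
\[
\|f'\|\le\theta,\qquad\|\hat f\|\le2\theta,\qquad\hat F\ge|F'|.
\]
There are signs $(\tau_r)_{r\in R}$ such that the functional $f''$, equal to $\tau_r\hat f$ on $T(r)$ and to $0$ on $S$, satisfies $\|f''\|\le2\theta$ and
\[
\|f+f''\pm f'\|\le1+70\theta^2.
\]
\end{lemma}

\begin{proof}
A segment involves at most one cone, so $\|f''\|=\|\hat f\|$ for any choice of signs. Put $\lambda_r=2\sup_{T(r)}\hat F$. Since $\hat F(r)=\hat g(r)$ and the cones are disjoint,
\begin{equation}\label{E:sup}
\sum_r\lambda_r^2\le4\big(\|\hat f\|_2+\var(\hat f)\big)^2\le32\theta^2.
\end{equation}
If some $s\prec r$ satisfies $|F(s)-F(r)|>\lambda_r$, let $s_r$ be the last such vertex and let $\tau_r$ be the sign of $F(s_r)-F(r)$. Otherwise put $\tau_r=1$.

Let $D=F''\pm F'$. It vanishes on $S$. On $T(r)$ we have $0\le\tau_rD\le\lambda_r$ and $F=F(r)$. Consider a segment $s\prec t$ crossing at $r$. The increment of $F+D$ on it is $F(r)+D(t)-F(s)$. If $|F(r)-F(s)|\le\lambda_r$, its modulus is at most $2\lambda_r$. Otherwise $s\preceq s_r$, and $F(r)+D(t)$ lies between $F(r)$ and $F(s_r)$. The modulus is then at most
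\[
\max\{|F(r)-F(s)|,\ |F(s_r)-F(s)|\},
\]
which is the modulus of an increment of $F$ on a subsegment. On a segment that does not cross, only one of $F$ and $D$ varies. Consequently
\[
\var(f+f''\pm f')^2\le\var(f)^2+\var(f''\pm f')^2+4\sum_r\lambda_r^2.
\]
As $f$ and $f''\pm f'$ have disjoint supports, $\|f+f''\pm f'\|^2\le1+9\theta^2+128\theta^2$.
\end{proof}

\begin{lemma}\label{L:local}
Let $0<\theta<1$ and $\|x\|>1-\theta^2$. There is a finite initial set $S$ such that $\|Q_Su\|\le146\,\theta$ whenever $x\pm u\in B_X$.
\end{lemma}

\begin{proof}
Choose $S$, and $f\in B_{X^*}$ supported on $S$, with $f(x)>1-\theta^2$ and $\|Q_Sx\|\le\theta$. Let $f'$ be supported off $S$ with $\|f'\|\le\theta$. Put $\hat g(r)=\sup_{T(r)}|F'|$ for $r\in R$, and $\hat g=0$ elsewhere. As in \eqref{E:sup}, $\|\hat g\|_2^2\le2\theta^2$. The functional $\hat f=(\hat g,0)$ has $\var(\hat f)\le\|\hat g\|_2$, so Lemma \ref{L:signs} applies. We get
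\begin{equation}\label{E:pair}
1+70\theta^2\ge\frac12\sum_\pm(f+f''\pm f')(x\pm u)=f(x)+f''(Q_Sx)+f'(u).
\end{equation}
Thus $f'(u)\le73\theta^2$. Now take $f'=\frac\theta2Q_S^*y^*$, with $y^*\in B_{X^*}$ arbitrary.
\end{proof}

\subsection{The height of sprawling trees}
The projection $P_S$ has infinite rank, so Lemma \ref{L:local} does not give midpoint convexity. It does give a loss of norm after sufficiently many steps.

\begin{proposition}\label{P:height}
Let $0<\vp\le1$, $n=\lfloor72\vp^{-2}\rfloor+1$ and $\theta=2^{-n}\vp/584$. The root of an $\vp$-sprawling tree of height $n$ in $B_X$ has norm at most $1-\theta^2$. Consequently $c_X(D_k^\omega)\gtrsim\sqrt{\log k}$.
\end{proposition}

\begin{proof}
Suppose that the root $x$ has larger norm, and take $S$ from Lemma \ref{L:local}. If $y$ is a node of level $m$, then $x=2^{-m}y+(1-2^{-m})y'$ for some $y'\in B_X$. Hence both vectors $x\pm2^{-m}(y-x)$ belong to $B_X$, and
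\begin{equation}\label{E:all}
\|Q_S(y-x)\|\le146\cdot2^n\theta=\vp/4\qquad\text{for every node }y.
\end{equation}

Let $\pi_N$ be the projection of $E$ which erases the first $N$ coordinates. Choose $N$ so that $\pi_Nw_i=0$ for every letter $(i,\sigma)$ occurring in a word of $S$. Define $q\colon X\to\ell_2(S;E)$ by applying $\pi_N$ to the fibre coordinates at the vertices of $S$. A functional $q^*\phi$ vanishes on $z_t$ unless $t\in R$. Each segment therefore has at most one edge that contributes to its increment, and $\var(q^*\phi)\le\|\phi\|_2$. Thus $\|q\|\le\sqrt2$, whatever the size of $S$. Viewed as an operator on $X$, the difference $P_S-q$ has finite rank.

Let $(y\pm u_j)_j$ be the children of a node $y$. By \eqref{E:all}, the sequence $(P_Su_j)$ is $\vp/2$-separated. Pass to a subsequence on which $(P_S-q)u_j$ converges. By \eqref{E:basic}, we may then assume that $(qu_j)$ is $\vp/3$-separated in $\ell_2(S;E)$.

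Let $\pi_M$ act on $\ell_2(S;E)$ coordinatewise. Since $\mathrm{Id}-\pi_M$ has finite rank, $\limsup_j\|\pi_Mqu_j\|_2\ge\vp/6$ for every $M$. By \eqref{E:lower} and convexity,
\[
\frac12\sum_\pm\|q(y\pm u_j)\|_2^2\ge\|(\mathrm{Id}-\pi_M)qy\|_2^2+\|\pi_Mqu_j\|_2^2.
\]
Letting $j$ and then $M$ tend to infinity gives
\[
\sup_{j,\pm}\|q(y\pm u_j)\|_2^2\ge\|qy\|_2^2+\vp^2/36.
\]
After $n$ levels we obtain $n\vp^2/36\le\|q\|^2\le2$, a contradiction. This proves the first assertion.

By rescaling and iterating, the nodes of level one of an $\vp$-sprawling tree of height $mn+1$ in $B_X$ have norm at most $(1-\theta^2)^m$. Hence $\vp\le2(1-\theta^2)^m$. The height of an $\vp$-sprawling tree in $B_X$ is therefore at most $\exp(K\vp^{-2})$, with $K$ universal. Lemma \ref{L:tree} gives the distortion bound.
\end{proof}

\subsection{The asymptotic structure of $X_J$}
To finish the proof of Theorem \ref{B} we show that $X_J$ is asymptotic-$\ell_2$. The summing functionals on the fibres will let us cancel the increments of a potential along selected paths. The following lemma, proved by a good-$\lambda$ inequality, selects these paths.

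\begin{lemma}\label{L:heavy}
Let the vertices $C$ of a finite rooted forest carry weights $a_C\ge0$. One can select a child $C^+$ of each non-terminal vertex $C$ so that the following holds. Define the cost of a descending path $(C_1,\dots,C_m)$ as the sum of the $a_{C_i}$ with $i<m$ and $C_{i+1}\ne C_i^+$. Then, for any vertex-disjoint family of such paths, the $\ell_2$-norm of their costs is at most $12(\sum_Ca_C^2)^{1/2}$.
\end{lemma}

\begin{proof}
Work upward from the leaves. Let $C^+$ be a child of $C$ with the largest value of $V$, where $V(C)$ is the largest cost of a path starting at $C$. The function $V$ vanishes at the leaves and does not increase along paths. The forest splits into maximal chains $C,C^+,C^{++},\dots$, whose first vertices we call \emph{heads}. For $\lambda>0$ let $n(\lambda)$ be the number of heads with $V>\lambda$.

On the chain of each such head, take the last vertex $C$ with $V(C)>\lambda$. All its children have $V\le\lambda$, so these vertices $C$ are pairwise incomparable. Also $V(C)=a_C+V(C')$ for some child $C'\ne C^+$. If $a_C\le\lambda/5$, then $V(C^+)\ge V(C')>4\lambda/5$. The children $C^+,C'$ obtained in this way are pairwise incomparable, so they lie on different chains. Therefore
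\[
n(\lambda)\le\#\{C\colon a_C>\lambda/5\}+\tfrac12\,n(4\lambda/5).
\]
Let $\Sigma$ be the sum of $V^2$ over the heads. Integrating against $2\lambda\,d\lambda$ gives $\Sigma\le25\sum a_C^2+\frac{25}{32}\Sigma$, so $\Sigma\le11^2\sum a_C^2$.

If $C_i\to C_{i+1}$ is the first unselected step of a path, its cost is at most $a_{C_i}+V(C_{i+1})$, and $C_{i+1}$ is a head. The triangle inequality in $\ell_2$ concludes the proof.
\end{proof}

Let $S_N$ be the finite initial set of words in $T_1,\dots,T_N$ all of whose letters $(n,\sigma)$ have $n\le N$. Put $S_0=\emptyset$.

\begin{proposition}\label{P:asl2}
The space $X=X_J$ is asymptotic-$\ell_2$.
\end{proposition}

\begin{proof}
Let $\Pi_N$ be the coordinate projection onto the span of the vectors $e_s$ and $s\otimes b_n$ with $s\in S_N$ and $n\le N$. Then $\Pi_Nz_t=z_t$ for $t\in S_N$, and $\Pi_Nz_t=0$ otherwise. For $M<N$, an increment of $(\Pi_N-\Pi_M)^*f$ is thus zero or an increment of $f$ on a subsegment. Together with \eqref{E:lower}, this gives $\|\Pi_N-\Pi_M\|\le1$.

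Let $X^N$ consist of the $x\in\ker\Pi_N$ whose fibre coordinates at the vertices of $S_N$ are all annihilated by $1_{\bn}$. It is closed and has finite codimension, so the dense subspace $\bigcup_M\Pi_MX$ meets it in a dense set. By a standard perturbation, it suffices to prove that
\begin{equation}\label{E:l2}
\frac1{73}\Big(\sum_j\|y_j\|^2\Big)^{1/2}\le\Big\|\sum_jy_j\Big\|\le4\Big(\sum_j\|y_j\|^2\Big)^{1/2}
\end{equation}
whenever $0=N_0<\dots<N_d$ and $y_j\in X^{N_{j-1}}\cap\Pi_{N_j}X$ for $1\le j\le d$.

Put $L_j=S_{N_j}\setminus S_{N_{j-1}}$ and $I_j=(N_{j-1},N_j]$. The scalar coordinates of $y_j$ are supported on $L_j$. At $s\in L_i$, its fibre coordinate $\xi_{j,s}$ is zero if $j<i$, is supported on $[1,N_i]$ if $j=i$, and is supported on $I_j$ with sum zero if $j>i$.

\medskip
\emph{Upper estimate.} Successive blocks of sum zero in $J$ satisfy $\|\sum\xi_j\|^2\le2\sum\|\xi_j\|^2$, because at most two of them contribute to the sum over an interval.

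Given $f=(g,\phi)$, define $f_j$ as follows. On $L_j$ it equals $\Pi_{N_j}^*f$, and outside $S_{N_j}$ it is zero. At $s\in S_{N_{j-1}}$ it is a fibre functional supported on $I_j$ which agrees with $\phi_s$ at $\xi_{j,s}$ and has norm $|\phi_s(\xi_{j,s})|/\|\xi_{j,s}\|$. We take it to be zero if $\xi_{j,s}=0$.

Then $f_j(y_j)=f(y_j)$, and the block estimate gives $\sum_j\|f_j\|_2^2\le3\|f\|_2^2$ by duality. Also $f_j(z_t)=0$ for $t\notin L_j$, and $f_j(z_t)=f(z_t)$ if both $t$ and its parent lie in $L_j$. A segment enters $L_j$ at most once, so \eqref{E:edge} gives
\[
\var(f_j)\le\var_{L_j}(f)+\sqrt2\,\|f_j\|_2.
\]
Since $\sum_j\var_{L_j}(f)^2\le\var(f)^2$, we get $\sum_j\|f_j\|^2\le15\|f\|^2$. The upper estimate follows from the Cauchy--Schwarz inequality.

\medskip
\emph{Lower estimate.} Assume $\sum\|y_j\|^2=1$. Now choose $f_j$ in the range of $(\Pi_{N_j}-\Pi_{N_{j-1}})^*$ with $\|f_j\|=\|y_j\|$ and $f_j(y_j)=\|y_j\|^2$. The sum $f^0=\sum f_j$ satisfies $f^0(\sum y_j)=1$, and $\|f^0\|_2\le1$ by the dual form of \eqref{E:lower}. Its variation may be large, and we now correct it.

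Consider the connected components $C$ of the sets $L_j$, and let $o(C)$ be the least vertex of $C$. They form a finite forest, in which $C'$ is a child of $C$ if the parent of $o(C')$ lies in $C$. Put $a_C=\var_C(f^0)$. If $[s,t)\subset C\subset L_j$, then removing the last edge of this segment leaves an increment of $f_j$. By \eqref{E:edge},
\[
\sum_Ca_C^2\le(1+\sqrt2)^2<6.
\]

Select children by Lemma \ref{L:heavy}. For each non-terminal $C$, write $o(C^+)=s(n,\sigma)$. Here $s\in C\subset L_i$ and $n\in I_j$ for some $j>i$. Add to $f^0$ the following functional on the fibre at $s$:
\[
-\sigma\big(F^0(o(C^+))-F^0(o(C))\big)\,1_{I_j}.
\]
It has norm at most $a_C$ in $J^*$, and it annihilates all of $y_1,\dots,y_d$. It affects only edges starting at $s$. After all these corrections we have a functional $f$ with $f(\sum y_j)=1$ and
\[
\|f\|_2\le1+\sqrt6,\qquad\var_C(f)\le2a_C,\qquad F(o(C^+))=F(o(C)).
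\]

Take a disjoint family of segments. Since $f(z_t)=0$ for $t\notin S_{N_d}$, we may assume that their endpoints lie in $S_{N_d}$. Cut each $[s,t)$ into its pieces in successive components $C_0,\dots,C_m$. It contains $o(C_1),\dots,o(C_m)$, so the paths $(C_1,\dots,C_m)$ coming from different segments are disjoint.

The increments on the first pieces have $\ell_2$-norm at most $2\sqrt6$, and so do those on the last pieces. For $0<i<m$, the piece in $C_i$ has increment $F(o(C_{i+1}))-F(o(C_i))$. This vanishes if $C_{i+1}=C_i^+$, and has modulus at most $2a_{C_i}$ otherwise. Lemma \ref{L:heavy} gives $\var(f)\le(4+24)\sqrt6$. Hence $\|f\|\le1+29\sqrt6<73$, which proves \eqref{E:l2}.
\end{proof}

Propositions \ref{P:noAMUC}, \ref{P:height} and \ref{P:asl2} prove Theorem \ref{B}, with the spaces $X_{\ell_2}$ and $X_J$.

\subsection{Bounded but arbitrarily large distortion}\label{S:quot}
Fix an integer $H\ge3$, and put $\beta=1/(H-1)$ and $\theta=\sqrt\beta$. Let $X=X_{\ell_2}$. Let $Z\subset X^*$ be the closed subspace of functionals $(g,0)$ with
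\[
g(t_-)=-\beta g(t_+)\qquad\text{for every pair }t_\pm=s(n,\pm1).
\]
The quotient $Y=X/Z_\perp$ is separable and reflexive, and $Y^*=Z$. The next result proves Theorem \ref{C} iii).

\begin{proposition}
We have $\sqrt{H-1}/170\le\sup_kc_Y(D_k^\omega)<\infty$.
\end{proposition}

\begin{proof}
\emph{Finiteness.} Send a word $\alpha$ of length at most $k$ over $\bn\times\{1,\dots,H\}$ to $t(\alpha)\in T_k$ by replacing each letter $(j,i)$ with $i\ge2$ by $(j,-1)$. Let $x_\alpha\in B_Y$ be the image of $p_{t(\alpha)}/2$. In $Y$ the fibres vanish and $e_{t_+}+(H-1)e_{t_-}=0$. So $u_{\alpha,j,H}=0$, and $u_{\alpha,j,1}$ is the image of $e_{t(\alpha)(j,1)}/2$. The element of $Z$ with values $1$ and $-\beta$ on a single pair $t_+,t_-$ has norm at most $2$. Testing against it shows that $(x_\alpha)$ is an $(H,1/4)$-tree of height $k$. Theorem \ref{T:embed} applies.

\medskip
\emph{Lower bound.} For $S=S_N$, the operator $P_S^*$ preserves $Z$. So $P_S$ and $Q_S$ act on $Y$ with norms at most $2$, and $P_S$ has finite rank on $Y$. Let $x\in Y$ with $\|x\|>1-\theta^2$. Choose $S=S_N$, and $f\in B_Z$ supported on $S$, with $f(x)>1-\theta^2$ and $\|Q_Sx\|\le\theta$.

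Let $f'=(g',0)\in Z$ be supported off $S$ with $\|f'\|\le\theta$. Put $\rho_r=\theta\|g'|_{T(r)}\|_2$ for $r\in R$, so that $\|\rho\|_2\le\theta^2$. Let $\hat f=(\hat g,0)$ have potential $0$ on $S$ and $\Phi_r(F')$ on $T(r)$, where $\Phi_r(y)=(y^2+\rho_r^2)^{1/2}$. Since $\Phi_r$ is $1$-Lipschitz and $\Phi_r(0)=\rho_r$,
\[
\|\hat f\|\le\|f'\|+\sqrt2\,\|\rho\|_2\le2\theta.
\]
Let $f''=(g'',0)$ be given by Lemma \ref{L:signs}. We show that it is close to $Z$. Define $\Delta=(\kappa,0)$ by $\kappa(t_-)=g''(t_-)+\beta g''(t_+)$ for each pair, and $\kappa=0$ elsewhere. Then $f''-\Delta$ belongs to $Z$ and is supported off $S$.

Suppose first that the parent $s$ of $t_\pm$ lies in $T(r)$. If $\rho_r=0$, then $\kappa(t_-)=0$. Otherwise put $y=F'(s)$ and $\gamma=g'(t_+)$. Since $0\le\Phi_r''\le1/\rho_r$, Taylor's formula gives
\[
|\kappa(t_-)|=\big|\Phi_r(y-\beta\gamma)-\Phi_r(y)+\beta(\Phi_r(y+\gamma)-\Phi_r(y))\big|\le\beta\gamma^2/\rho_r.
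\]
For fixed $r$ these terms add up to at most $\rho_r$. Suppose next that $t_\pm\in R$. Then
\[
|\kappa(t_-)|\le2\beta|g'(t_+)|+\rho_{t_-}+\beta\rho_{t_+}\le\rho_{t_-}+2\rho_{t_+}.
\]
Together these give $(\sum_r\|\kappa|_{T(r)}\|_1^2)^{1/2}\le4\theta^2$. This quantity bounds both $\|\Delta\|_2$ and $\var(\Delta)$, so $\|\Delta\|\le6\theta^2$.

Now let $x\pm u\in B_Y$, and repeat \eqref{E:pair} with $f''-\Delta$ in place of $f''$. We obtain
\[
f'(u)\le76\theta^2+\theta^2+(2\theta+6\theta^2)\theta\le85\theta^2,
\]
and hence $\|Q_Su\|\le170\theta$. As $P_S$ has finite rank, $x$ is not the root of an $\vp$-spider in $B_Y$ for any $\vp>340\theta$. For such $\vp$, every root of an $\vp$-spider in $B_Y$ thus has norm at most $1-\theta^2$. By iteration, the $\vp$-sprawling trees in $B_Y$ have bounded height. Lemma \ref{L:tree} gives $\sup_kc_Y(D_k^\omega)\ge1/(170\theta)$.
\end{proof}

\section{Applications}\label{S:5}

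We first state the sharp form of Theorem \ref{T:source}.

\begin{corollary}
Let $X$ be reflexive with an unconditional asymptotic structure. Then $X$ has no equivalent AUC norm if and only if $\sup_kc_X(D_k^\omega)\le3$. No smaller constant has this property.
\end{corollary}

\begin{proof}
Suppose that $X$ has no equivalent AUC norm. By \cite[Section 3.2]{BCD} and the separable reduction preceding \cite[Corollary 5.3]{BCD}, it has a subspace $X_0$ with $\ell_\infty^n\in\{X_0\}_n$ for all $n$. Apply Theorem \ref{C} i). The converse is part of Theorem \ref{T:source}, and optimality follows from Theorem \ref{C} ii).
\end{proof}

In the terminology of \cite{BCD}, $(G_k)$ is a \emph{sequence of test-spaces} for a property within a class if, for $X$ in that class, the property is equivalent to $\sup_kc_X(G_k)=\infty$. It is \emph{uniformly characterizing} if, in addition, the finite values of this supremum are bounded over the class.

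\begin{corollary}\leavevmode
\begin{enumerate}[i)]
\item Within all Banach spaces, every member of $\cG^\omega$ is a sequence of test-spaces for the following property: for each $\vp>0$, the $\vp$-sprawling trees in $B_X$ have bounded height.
\item The diamonds are not uniformly characterizing for this property, even within the separable reflexive spaces.
\item No member of $\cG^\omega$ is a sequence of test-spaces for AMUC renormability within the separable reflexive spaces.
\item No member of $\cG^\omega$ is a sequence of test-spaces for AUC renormability, or for AMUC renormability, within the spaces with separable dual and an unconditional asymptotic structure.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements are Theorems \ref{A} and \ref{C} iii). By Theorems \ref{A} and \ref{B}, every member of $\cG^\omega$ has unbounded distortion in $X_{\ell_2}$ and in $X_J$. Neither space has an equivalent AMUC norm, and so neither has an equivalent AUC norm.
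\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} E. Basset, G. Lancien and A. Proch\'azka, \emph{On metric characterizations of tree and fragmentability indices of Banach spaces}, arXiv:2605.28311 (2026).

\bibitem{Bau} F. Baudier, \emph{The Kadets--Werner modification of Bourgain--Rosenthal space is asymptotically midpoint uniformly convex}, arXiv:2609.21283 (2026).

\bibitem{BCD} F. Baudier, R. Causey, S. Dilworth, D. Kutzarova, N. L. Randrianarivony, Th. Schlumprecht and S. Zhang, \emph{On the geometry of the countably branching diamond graphs}, J. Funct. Anal. \textbf{273} (2017), 3150--3199.

\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Realization of metric spaces as inverse limits, and bilipschitz embedding in $L_1$}, Geom. Funct. Anal. \textbf{23} (2013), 96--133.

\bibitem{DKRRZ} S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. P. Revalski and N. V. Zhivkov, \emph{Lenses and asymptotic midpoint uniform convexity}, J. Math. Anal. Appl. \textbf{436} (2016), 810--821.

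\bibitem{Jam} R. C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{JS} W. B. Johnson and G. Schechtman, \emph{Diamond graphs and super-reflexivity}, J. Topol. Anal. \textbf{1} (2009), 177--189.

\bibitem{MMT} B. Maurey, V. D. Milman and N. Tomczak-Jaegermann, \emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. \textbf{77}, Birkh\"auser, 1995, 149--175.

\bibitem{OAI} OpenAI, \emph{Asymptotic midpoint uniform convexity and unbounded diamond distortion in a reflexive tree space}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ost} M. I. Ostrovskii, \emph{On metric characterizations of the Radon--Nikod\'ym and related properties of Banach spaces}, J. Topol. Anal. \textbf{6} (2014), 441--464.

\bibitem{Per} Y. Perreau, \emph{On the embeddability of countably branching bundle graphs into dual spaces}, arXiv:2104.10494 (2021).

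\bibitem{Pis} G. Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

\bibitem{Swi} A. Swift, \emph{A coding of bundle graphs and their embeddings into Banach spaces}, Mathematika \textbf{64} (2018), 847--874.

\end{thebibliography}

\end{document}
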